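\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsfonts, amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ra}{\rightarrow}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\title{On non-abelian Lubin-Tate theory and purity of the branch locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chojecki: if $\rho$ is a pro-modular Galois representation which is residually absolutely irreducible at $p$, then $B(\rho_p) \otimes \rho_p$ embeds in the \'etale cohomology of the Lubin-Tate space of infinite level. We replace the representation theory in the original argument by a remark on curves. A torsor on a modular curve which is trivial on the supersingular locus extends to the Katz-Mazur model, and is therefore defined over a cyclotomic extension. The proof also covers generic residually reducible $\rho_p$, provided that $\rho_p$ itself is absolutely irreducible.
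\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent The $p$-adic local Langlands correspondence attaches a Banach representation $B(\rho_p)$ of $\GL_2(\Qp)$ to a two-dimensional $p$-adic representation $\rho_p$ of $G_{\Qp} = \Gal(\bar{\mb{Q}}_p/\Qp)$. Suppose that $\rho_p$ is the restriction of a global pro-modular representation and that its reduction $\bar{\rho}_p$ is absolutely irreducible. Emerton (\cite{em}) found $B(\rho_p) \otimes \rho_p$ in the completed cohomology of modular curves, and Chojecki (Theorem 4.3 of \cite{cho2}) deduced that it occurs in the cohomology of the Lubin-Tate space $\mc{M}_{LT,\infty}$. The aim of this note is to simplify this deduction.

\medskip

\noindent The supersingular locus is uniformised by $\mc{M}_{LT,\infty}$, so the problem is to show that Emerton's classes survive restriction to this locus. In \cite{cho2}, as in its mod $p$ predecessor \cite{cho1}, this is done through the action of $\GL_2(\Qp)$. The cohomology with support in the ordinary locus is shown to be admissible and parabolically induced, and is then removed by means of the block decomposition of Pa\v{s}k\={u}nas.

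\medskip

\noindent We use the Galois action instead. Represent a cohomology class by a torsor on a modular curve of finite level, and normalise the Katz-Mazur model in it. If the torsor is trivial on the supersingular locus, the resulting cover is \'etale above the supersingular points. Every component of the special fibre contains such a point, so by purity the cover is \'etale everywhere. The class therefore comes from the special fibre, on whose cohomology $G_{\Qp}$ acts through an abelian quotient. Since $\rho_p$ is not abelian, it survives.

\medskip

\noindent We share with \cite{cho2} the use of Emerton's theorem, of the irreducibility of $B(\rho_p)$, and of the space $\mc{M}_{LT,\infty}$ with its uniformisation maps. The other ingredients are classical facts about curves over a discrete valuation ring. The deduction makes no use of perfectoid modular curves, the Hodge-Tate period map, admissibility, parabolic induction, blocks, the mod $p$ correspondence, new vectors or a K\"unneth formula. It requires $\rho_p$, rather than $\bar{\rho}_p$, to be absolutely irreducible. Thus our main result (Theorem \ref{main}) contains Chojecki's theorem, and also answers in part a question from Section 4.5 of \cite{cho2}.

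\medskip

\noindent For $l$-adic coefficients with $l \neq p$, the principle that what dies on the supersingular locus comes from the special fibre goes back to Deligne and Carayol (see \cite{ca}), who use vanishing cycles. The introduction of \cite{cho1} explains that the comparison of vanishing cycles with the cohomology of tubes fails for $l=p$. Our observation is that in degree one the principle holds without that comparison. The technique of normalising and applying purity is Grothendieck's (Expos\'e X of \cite{sga1}); see also Section 1.3 of \cite{sa} for its use in the study of formal fibres. Let us also mention the work of Colmez, Dospinescu and Nizio\l{} (\cite{cdn1}, \cite{cdn2}) on the finite levels of the Drinfeld tower. It gives a different realisation of the correspondence, which involves the dual of $B(\rho_p)$ for certain de Rham representations of weights $0$ and $1$.

\section{Modular curves and the Lubin-Tate tower}

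This section fixes notation and states the geometric results that we quote. Coefficients are taken in a finite extension $E$ of $\Qp$, with integers $\mc{O}$ and uniformiser $\varpi$, and we put $\Lambda_s = \mc{O}/\varpi^s$. We fix $\bar{\mb{Q}} \subset \bar{\mb{Q}}_p$ and let $C$ be the completion of $\bar{\mb{Q}}_p$. Rigid spaces are viewed as adic spaces. All cohomology is \'etale, so that $H^1(-,\Lambda_s)$ classifies $\Lambda_s$-torsors. We set
$$J = \Gal(\bar{\mb{Q}}_p / \Qp(\mu_\infty)),$$
where $\mu_\infty$ is the group of all roots of unity. This is a normal subgroup of $G_{\Qp}$ with abelian quotient.

Let $\mf{X}$ be a proper flat scheme over a complete discrete valuation ring, and $x$ a closed point. The \emph{tube} $\tube{x}$ is the rigid generic fibre of $\Spf \widehat{\mc{O}}_{\mf{X},x}$. It is an open subspace of the analytic generic fibre of $\mf{X}$, and its classical points are those which reduce to $x$. Its preimage under a finite morphism is the disjoint union of the tubes of the points above $x$.

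\subsection{Geometry of modular curves}

Let $N \geq 3$ be prime to $p$. For $n \geq 0$, let $Y_n$ be the curve over $\mb{Q}$ which classifies elliptic curves with a basis of their $Np^n$-torsion, and let $X_n$ be its smooth compactification. The cusps of $X_n$ are rational over $\mb{Q}(\mu_{Np^n})$. The completed cohomology of tame level $N$ is defined by
$$H^1(Y,\Lambda_s) = \varinjlim_n H^1(Y_{n,C},\Lambda_s), \qquad H^1(Y,E) = \Big( \varprojlim_s H^1(Y,\Lambda_s) \Big) \otimes_{\mc{O}} E.$$
It is a Banach representation of $\GL_2(\Qp) \times G_{\Qp}$.

Let $L_n \subset C$ be the completion of $\Qp^{nr}(\mu_{p^n})$ and let $R_n$ be its ring of integers. Note that $J$ fixes $L_n$. Let $\mf{X}_n$ be the normalisation of the $j$-line $\mb{P}^1_{R_n}$ in $X_n \otimes_{\mb{Q}} L_n$, and let $S_n$ be the finite set of points of its special fibre with supersingular $j$-invariant. Thus $S_n$ is the preimage of $S_0$.

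\begin{theo}[Katz-Mazur]\label{km}
The proper flat $R_n$-curve $\mf{X}_n$ is smooth outside $S_n$. Its special fibre is reduced, and each irreducible component of the special fibre meets $S_n$.
\end{theo}
\begin{proof}
The scheme $\mf{X}_n$ is the disjoint union, over the values of the Weil pairing, of the compactified moduli schemes of Drinfeld bases with given determinant. Smoothness and reducedness are in Theorem 13.7.6 of \cite{km}, and in Theorem 10.9.1 there for the cusps. A component of the special fibre is a proper curve which is finite over the $j$-line, so it contains points of every $j$-invariant.
\end{proof}

\subsection{The Lubin-Tate tower}\label{lt}

Fix a one-dimensional formal group of height $2$ over $\bar{\mb{F}}_p$. Let $\mc{M}_{LT,n}$ be the generic fibre over $C$ of the space of its deformations up to quasi-isogeny, with a full structure of level $p^n$. The space $\mc{M}_{LT,0}$ is a disjoint union of open unit discs, indexed by the height of the quasi-isogeny. For $m \geq n$ the map $\mc{M}_{LT,m} \ra \mc{M}_{LT,n}$ is a finite \'etale torsor under $K_n/K_m$, where $K_n$ is the kernel of $\GL_2(\mb{Z}_p) \ra \GL_2(\mb{Z}/p^n)$. For an open subspace $V$ of $\mc{M}_{LT,0}$ we write $V_n$ for its preimage at level $n \leq \infty$, the infinite level being given by the next theorem.

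\begin{theo}[Scholze-Weinstein]\label{sw}
The tower has a perfectoid limit $\mc{M}_{LT,\infty} \sim \varprojlim_n \mc{M}_{LT,n}$. If $V \subset \mc{M}_{LT,0}$ is an affinoid open and $T \ra V_n$ is finite \'etale, then the sets of sections of $T$ satisfy $T(V_\infty) = \varinjlim_{m \geq n} T(V_m)$.
\end{theo}
\begin{proof}
The space is constructed in Theorem 6.3.4 of \cite{sw}, and $V_\infty \sim \varprojlim V_m$ by Proposition 2.4.3 there. The last assertion is then Corollary 7.18 of \cite{sch} in degree zero.
\end{proof}

For an adic space $Z$ over $C$, put $H^1(Z,\mc{O}) = \varprojlim_s H^1(Z,\Lambda_s)$ and $H^1(Z,E) = H^1(Z,\mc{O}) \otimes_{\mc{O}} E$. The module $H^1(Z,\mc{O})$ is $\varpi$-adically separated, since $\varpi^s$ kills $H^1(Z,\Lambda_s)$. It is also torsion free. Indeed, locally constant functions lift from $\Lambda_1$ to $\Lambda_{s+1}$, so $\varpi : \Lambda_s \ra \Lambda_{s+1}$ is injective on $H^1$. Hence $H^1(Z,E)$ is a normed space with unit ball $H^1(Z,\mc{O})$.

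\medskip

We must say what Galois equivariance means. The group which acts on the whole of $\mc{M}_{LT,\infty}$ is $\GL_2(\Qp) \times W_{\Qp}$, where the Weil group $W_{\Qp}$ acts through the Weil descent datum. Choose $d \geq 1$ with $p^d \equiv 1 \bmod N$ and put
$$\mc{N}_n = \mc{M}_{LT,n}/p^{d\mb{Z}} \qquad (n \leq \infty),$$
where $p^d$ acts by multiplying the quasi-isogeny. On these quotients the descent datum is effective, so the action of $W_{\Qp}$ extends to $G_{\Qp}$ (Theorem 3.49 of \cite{rz}; compare the introduction of \cite{cdn2}). As $p^d$ shifts the height by $2d$, the projection $\mc{M}_{LT,\infty} \ra \mc{N}_\infty$ has a section. Pullback is therefore a $\GL_2(\Qp) \times W_{\Qp}$-equivariant inclusion
$$H^1(\mc{N}_\infty,E) \subset H^1(\mc{M}_{LT,\infty},E).$$
Our embedding will take values in this subspace, on which all of $G_{\Qp}$ acts.

\subsection{Supersingular locus}

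Let $\Delta \subset \mc{M}_{LT,0}$ be the disc of height zero. We regard $\Delta_n$ also as an open subspace of $\mc{N}_n$.

\begin{theo}[Serre-Tate, Rapoport-Zink]\label{unif}
For each $x \in S_0$ there is a $\GL_2(\Qp) \times G_{\Qp}$-equivariant morphism of towers $u_x : (\mc{N}_n)_n \ra (Y_{n,C}^{ad})_n$ which, for every $n$, maps $\Delta_n$ isomorphically onto the preimage of $\tube{x}_C$ in $X_{n,C}^{ad}$.
\end{theo}
\begin{proof}
This is the uniformisation of Chapter 6 of \cite{rz}, based at $x$. Let $A$ be the elliptic curve given by $x$, and identify $A[p^\infty]$ with our formal group. Put $D = \End(A) \otimes \mb{Q}$, and lift the level $N$ structure of $x$ to a basis of the Tate module of $A$ away from $p$. The uniformisation identifies the union of the tubes of the points of $S_n$ with
$$D^\times \backslash \big( \mc{M}_{LT,n} \times \GL_2(\mb{A}_f^p)/K(N) \big),$$
where $K(N)$ is the principal congruence subgroup. It respects the action of $\GL_2(\Qp)$ on the towers and the Weil descent data. Define $u_x(z) = [z,1]$. The scalar $p^d \in D^\times$ has image in $K(N)$, so $u_x$ factors through $\mc{N}_n$, and it then descends to $\Qp$. The assertion about $\Delta_n$ is the theorem of Serre and Tate.
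\end{proof}

Pulling back torsors gives equivariant maps $u_x^* : H^1(Y,\Lambda_s) \ra H^1(\mc{N}_\infty,\Lambda_s)$. In the limit we obtain equivariant maps
$$u_x^* : H^1(Y,E) \ra H^1(\mc{N}_\infty,E) \qquad (x \in S_0),$$
which are continuous because they preserve unit balls.

\section{On torsors over curves}

Here we prove the two facts about torsors on which the argument rests. The first extends a torsor to an integral model, and the second brings a trivialisation down from infinite level.

\subsection{Extension to the integral model}

Let $L \subset C$ be a finite extension of $L_0$, with ring of integers $R$ and algebraic closure $\bar{L} \subset C$. Its residue field is $\bar{\mb{F}}_p$, so that special fibres do not change when $L$ is enlarged. We start with a standard lemma.

\begin{lemm}\label{conn}
Let $\mf{T}$ be a normal proper flat $R$-scheme, and let $y$ be the reduction of a point of $\mf{T}(L)$. Then $\tube{y}_C$ is connected.
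\end{lemm}
\begin{proof}
The local ring $\widehat{\mc{O}}_{\mf{T},y}$ is flat over $R$, and normal by excellence. By Theorem 7.4.1 of \cite{dj} it is therefore the ring of analytic functions on $\tube{y}$ bounded by $1$. A local ring has no non-trivial idempotents, so $\tube{y}$ is connected. A connected separated rigid space with a rational point remains connected over every complete extension of the base field (Section 3.2 of \cite{con}).
\end{proof}

\begin{prop}\label{key}
Let $\mf{X}$ be a proper flat $R$-curve with reduced special fibre and with generic fibre $X$. Let $S$ be a finite set of closed points which meets every irreducible component of the special fibre, and outside which $\mf{X}$ is smooth over $R$. Let $\Lambda$ be a finite abelian group. If a class $c$ in $H^1(X_{\bar{L}},\Lambda) = H^1(X_C,\Lambda)$ vanishes on $\tube{x}_C$ for all $x \in S$, then $c$ comes from $H^1(\mf{X},\Lambda)$. In particular $c$ is fixed by $\Gal(\bar{L}/L)$.
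\end{prop}
\begin{proof}
Represent $c$ by a $\Lambda$-torsor $T \ra X_{L'}$, where $L'/L$ is finite with ring of integers $R'$. By flatness each $x \in S$ is the reduction of a point of $X(\bar{L})$. After enlarging $L'$ we may assume that these finitely many points lift to $T(L')$. The scheme $\mf{X}' = \mf{X} \otimes_R R'$ is normal, being flat with smooth generic fibre and reduced special fibre. Let $f : \mf{T} \ra \mf{X}'$ be its normalisation in $T$. Then $f$ is finite, $\Lambda$ acts on $\mf{T}$, and $\mf{T}/\Lambda = \mf{X}'$.

We first show that $f$ is \'etale above each $x \in S$. By the choice of $L'$ and Lemma \ref{conn}, there is a point $y$ above $x$ with $\tube{y}_C$ connected. By hypothesis the part of $T_C$ above $\tube{x}_C$ is $\tube{x}_C \times \Lambda$, so $\tube{y}_C$ lies in one of its sheets. An element of $\Lambda$ which fixes $y$ preserves $\tube{y}_C$, hence this sheet, hence is zero. As $\Lambda$ is transitive on $f^{-1}(x)$, all points of this fibre have trivial stabiliser. The quotient map $f$ is \'etale at such points (Expos\'e V, \S 2 of \cite{sga1}).

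The branch locus of $f$ is thus a closed subset of the special fibre which avoids $S$. It contains no irreducible component of that fibre, since they all meet $S$. So it has codimension at least $2$ in the regular scheme $\mf{X}' \setminus S$. By the purity theorem of Zariski and Nagata (Expos\'e X, 3.1 of \cite{sga1}), the branch locus of a normal finite cover of a regular scheme is empty or of pure codimension $1$. Hence $f$ is \'etale. It is a $\Lambda$-torsor, because it is one on the generic fibre.

So $c$ comes from $H^1(\mf{X}',\Lambda)$. Finally $H^1(\mf{X},\Lambda) \ra H^1(\mf{X}',\Lambda)$ is bijective, as proper base change identifies both groups with $H^1$ of the common special fibre.
\end{proof}

\subsection{Descent to a finite level}

The disc $\Delta$ is not quasi-compact, so Theorem \ref{sw} does not apply to it directly. Its connectedness makes up for this.

\begin{lemm}\label{descent}
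Let $T \ra \Delta_n$ be finite \'etale. If $T$ has a section over $\Delta_\infty$, then it has one over $\Delta_m$ for some finite $m \geq n$.
\end{lemm}
\begin{proof}
Let $t$ be the section, and exhaust $\Delta$ by closed discs $V^1 \subset V^2 \subset \cdots$. By Theorem \ref{sw} there is an $m \geq n$ such that $t|_{V^1_\infty}$ descends to $V^1_m$. We claim that the same $m$ works for every $V^r$. Indeed, $t|_{V^r_\infty}$ descends to some $t_r : V^r_{m'} \ra T|_{V^r_n}$ with $m' \geq m$. For $g \in K_m$, the maps $t_r$ and $t_r \circ g$ are morphisms between finite \'etale covers of the connected space $V^r$. They agree above $V^1$, so they are equal. Hence $t_r$ descends to $V^r_m$. The descended sections are unique, so they glue to a section over $\Delta_m$.
\end{proof}

\section{$p$-adic Langlands correspondence and \'etale cohomology}

We now bound the common kernel of the maps $u_x^*$ and deduce the main theorem.

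\subsection{$p$-adic Langlands correspondence}

We normalise the correspondence $\rho_p \mapsto B(\rho_p)$ and the actions on $H^1(Y,E)$ as in \cite{em}. The only local property we need is that the Banach representation $B(\rho_p)$ is topologically irreducible when $\rho_p$ is absolutely irreducible (see Theorem 1.1 of \cite{cdp}).

Let $\rho : G_{\mb{Q}} \ra \GL_2(E)$ be continuous and unramified at almost all primes, and let $\rho_p$ be its restriction to $G_{\Qp}$. Recall that $\rho$ is pro-modular if it is attached to a system of eigenvalues of the completed Hecke algebra of some tame level. Write $\bar{\varepsilon}$ for the mod $p$ cyclotomic character, and consider the following condition.

\begin{itemize}
\item[(H)] Both $\bar{\rho}$ and $\rho_p$ are absolutely irreducible, and the semisimplification of $\bar{\rho}_p$ is not a twist of $1 \oplus 1$ or of $1 \oplus \bar{\varepsilon}$.
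\end{itemize}

\noindent It holds whenever $\bar{\rho}_p$ is absolutely irreducible.

\begin{theo}[Emerton]\label{emerton}
If $\rho$ is pro-modular and satisfies {\rm (H)}, then for some tame level $N \geq 3$ there is a non-zero continuous $\GL_2(\Qp) \times G_{\Qp}$-equivariant map
$$\phi : B(\rho_p) \otimes_E \rho_p \ra H^1(Y,E).$$
\end{theo}
\begin{proof}
This is a weak form of Theorem 1.2.1 of \cite{em}. A published account is \cite{br}.
\end{proof}

\subsection{\'Etale cohomology}

The next proposition holds for every tame level $N$ and does not involve $\rho$.

\begin{prop}\label{kernel}
If $c \in H^1(Y,E)$ satisfies $u_x^* c = 0$ for all $x \in S_0$, then
$$(\sigma - 1)(\tau - 1)c = 0 \qquad \text{for all } \sigma, \tau \in J.$$
\end{prop}
\begin{proof}
After scaling, $c$ is a compatible system of classes in the groups $H^1(Y,\Lambda_s)$, each killed by all the $u_x^*$. So it suffices to prove the statement with coefficients $\Lambda = \Lambda_s$. Represent $c$ at some level $n$, and consider the Galois-equivariant residue sequence
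$$0 \ra H^1(X_{n,C},\Lambda) \ra H^1(Y_{n,C},\Lambda) \ra \bigoplus_{\text{cusps}} \Lambda(-1).$$
The group $J$ fixes the cusps and the roots of unity, so it acts trivially on the last term. Hence $(\tau-1)c$ is the class of a torsor $T$ on $X_{n,C}$.

For $x \in S_0$ we have $u_x^*(\tau-1)c = (\tau-1)u_x^*c = 0$, so $u_x^*T$ has a section over $\Delta_\infty$. By Lemma \ref{descent} it has one over some $\Delta_m$, and we can take the same $m$ for the finitely many $x$. By Theorem \ref{unif}, the pullback of $T$ to $X_{m,C}$ is then trivial on the tube of every point of $S_m$. Theorem \ref{km} allows us to apply Proposition \ref{key} to $\mf{X}_m$ and $S_m$. We conclude that $(\tau-1)c$ is fixed by $\Gal(\bar{L}_m/L_m)$, which contains $J$.
\end{proof}

\begin{theo}\label{main}
Suppose that $\rho : G_{\mb{Q}} \ra \GL_2(E)$ is pro-modular, and that $\bar{\rho}_p$ is absolutely irreducible or, more generally, that {\rm (H)} holds. Then, for a suitable $d$ in Section \ref{lt}, there is a continuous $\GL_2(\Qp) \times G_{\Qp}$-equivariant injection
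$$B(\rho_p) \otimes_E \rho_p \hookrightarrow H^1(\mc{N}_\infty,E) \subset H^1(\mc{M}_{LT,\infty},E).$$
\end{theo}
\begin{proof}
Put $\Pi = B(\rho_p) \otimes_E \rho_p$. As $\rho_p$ is absolutely irreducible, its image spans $\End_E(\rho_p)$ by Burnside's theorem. This has two consequences.

First, a closed $\GL_2(\Qp) \times G_{\Qp}$-stable subspace of $\Pi$ has the form $B' \otimes_E \rho_p$ with $B'$ a closed subrepresentation of $B(\rho_p)$, so it is $0$ or $\Pi$. Hence every non-zero continuous equivariant map from $\Pi$ to a normed space is injective.

Second, $\rho_p^J = 0$. Otherwise this $G_{\Qp}$-stable subspace would be all of $\rho_p$, and the image of $\rho_p$ would be abelian, which is impossible as it spans $\End_E(\rho_p)$.

Take $N$ and $\phi$ from Theorem \ref{emerton}. By the first point $\phi$ is injective. Suppose that $u_x^* \circ \phi = 0$ for all $x \in S_0$. By Proposition \ref{kernel}, the operators $(\sigma-1)(\tau-1)$ with $\sigma,\tau \in J$ kill $\Pi$, and hence kill $\rho_p$. Then $(\tau-1)\rho_p \subset \rho_p^J = 0$ for all $\tau \in J$, so $\rho_p = \rho_p^J = 0$, which is absurd. Thus $u_x^* \circ \phi \neq 0$ for some $x$, and by the first point this map is injective.
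\end{proof}

\subsection{Final remarks}

One may also define the cohomology of the Lubin-Tate tower as $\big( \varprojlim_s \varinjlim_n H^1(\mc{M}_{LT,n},\Lambda_s) \big) \otimes_{\mc{O}} E$. Our injection is defined by pullback at finite levels, so it factors through this space. Theorem \ref{main} therefore holds for either definition, and we have not needed to compare them.

\medskip

The conditions on $\bar{\rho}$ and $\bar{\rho}_p$ in (H) serve only to quote Theorem \ref{emerton}. The proof applies to every absolutely irreducible $\rho_p$ for which a map $\phi$ as in that theorem exists. It does not apply to reducible $\rho_p$, for which $\rho_p^J \neq 0$, and it says nothing about local representations without a global origin.

\end{document}
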